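\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\twin}{\mathit{twin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Pruning scattered trees]{Pruning Scattered Trees: Short Proofs of the Theorems of Laflamme, Pouzet and Sauer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{scattered} tree is one in which no subtree is a subdivision of the complete binary tree. Laflamme, Pouzet and Sauer proved that the embeddings of such a tree into itself have a common invariant vertex, edge, or set of at most two ends. We obtain this in a few lines by repeatedly pruning the tree to the subtree spanned by its vertices of degree at least three.

The same pruning gives a short proof of their second theorem: a scattered tree has one or infinitely many twins, and Tyomkyn's conjecture is true for locally finite scattered trees. All proofs are self-contained.
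\end{abstract}
\maketitle

\section{Introduction}

The trees considered here are non-empty and of arbitrary cardinality; undefined terms can be found in Diestel \cite{diestel}. A \emph{path} may be finite, one-way infinite (a \emph{ray}) or two-way infinite. A tree is \emph{scattered} if none of its subtrees is a subdivision of the infinite complete binary tree.

By a theorem of Halin \cite{halin90}, the embeddings of a rayless tree into itself have a common invariant vertex or edge. Polat and Sabidussi \cite{polat-sabidussi} studied the corresponding question for automorphisms of scattered trees. The first main theorem of Laflamme, Pouzet and Sauer extends this work.

\begin{theorem}[{\cite[Theorem 1.1]{lps}}]\label{thm:fixed}
In every scattered tree $T$, some vertex, some edge, or some set of one or two ends is preserved by all embeddings of $T$.
\end{theorem}

The proof in \cite{lps} computes Cantor--Bendixson ranks in the space of ends, builds an invariant rayless subtree in two separate cases, and applies Halin's theorem. Hamann \cite{hamann} gave a second proof, as part of a theory of monoids of embeddings of arbitrary trees. It uses Halin's classification of embeddings \cite{halin73}, a density theorem for limit sets and a ping-pong argument.

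We use none of these tools. We replace $T$ by the subtree spanned by its vertices of degree at least three, and iterate. Either there is a last non-empty tree, which is a path, or the trees recede towards a single end. The whole proof is in Subsections \ref{sub:derivatives} and \ref{sub:fixed}, and it includes the rayless case.

One more observation about pruning gives a finer statement. An end is \emph{preserved forward} by an embedding $f$ if $f[R]\subseteq R$ for one of its rays $R$. It is \emph{non-regular} if deleting the edges of any of its rays leaves infinitely many rooted trees no two of which embed in each other.

\begin{theorem}\label{thm:structure}
A scattered tree has a path preserved by all its embeddings, or a non-regular end preserved forward by all its embeddings.
\end{theorem}

This is proved in Subsection \ref{sub:structure}. It implies that scattered trees are \emph{stable} in the sense of \cite{lps}, which is Theorem 1.6 of that paper.

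We then turn to counting. Two trees are \emph{equimorphic}, or \emph{twins}, if each embeds in the other, and $\twin(T)$ is the set of isomorphism types of twins of $T$.

\begin{definition}
A tree $T$ has the \emph{tree alternative property} if $\twin(T)$ is a singleton or is infinite.
\end{definition}

Bonato and Tardif \cite{bonato-tardif} established this property for rayless trees and conjectured it for all trees. Tyomkyn \cite{tyomkyn} proved the rooted version. He also conjectured that a locally finite tree with a non-surjective embedding has infinitely many twins unless it is a ray. Both conjectures fail in general, by an example of Tateno worked out in \cite{altw}. The second main theorem of \cite{lps} says that both hold for scattered trees.

\begin{theorem}[{\cite[Theorem 1.11]{lps}}]\label{thm:alternative}
Let $T$ be a scattered tree.
\begin{enumerate}
\item $T$ has the tree alternative property.
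\item If $T$ is locally finite, is not a ray, and has a non-surjective embedding, then $\twin(T)$ is infinite.
\end{enumerate}
\end{theorem}

We prove this in Section \ref{sec:twins}, deducing both parts from Proposition \ref{prop:key}. The twins we construct are of the same kind as in \cite{lps}; the saving lies in telling them apart. Isomorphisms respect the path left by pruning, and this replaces both the theory of labelled paths and the construction of an origin for a regular end in \cite{lps}. The long recursive construction for an almost rigid end is replaced by the cancellation of one branch. We also include a short proof of Tyomkyn's rooted theorem, which \cite{lps} quotes. We do not treat the stable trees that are not scattered, which are also considered in \cite{lps}.

Pruning is an old idea, going back to Jordan's centre of a finite tree \cite{jordan}. Our operation is an unrooted form of the recursive pruning used in \cite[Section 8.5]{diestel} to characterize rooted trees with no subdivided binary tree. Because it needs no root, every stage is preserved by every embedding. Polat and Sabidussi \cite{polat-sabidussi} iterate the analogous operation for vertices of infinite degree, and Abdi \cite{abdi-rank} iterates the deletion of leaves in order to count twins. A single step of our operation is the branch hull used by Wu and Lu \cite{wu-lu} for topological minors. Other borrowed ideas are credited where they occur.

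\section{Basic definitions}

We identify a subtree with its set of vertices, and write $[x,y]$ for the path joining $x$ and $y$. An \emph{embedding} of a tree $S$ into a tree $T$ is an injective map $f$ that preserves adjacency. It maps $[x,y]$ onto $[f(x),f(y)]$, so images and non-empty preimages of subtrees are subtrees. An \emph{embedding of $T$} is an embedding of $T$ into itself; it \emph{preserves} a set $K$ if $f[K]\subseteq K$.

We write $S\leq T$ if $S$ embeds into $T$, and $S<T$ if moreover $T\not\leq S$. Equimorphy is denoted by $\equiv$ and isomorphy by $\simeq$. For rooted trees these symbols, and $\twin$, refer to maps that send root to root.

The \emph{branches} of a tree $A$ with root $r$ are the components of $A\setminus\{r\}$, each rooted at its neighbour of $r$. An embedding of rooted trees sends distinct branches into distinct branches. Two rooted trees are isomorphic if and only if they have the same number of branches of each isomorphism type.

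\section{Decomposition along a subtree}

Let $K$ be a subtree of $T$. Deleting the edges of $K$ leaves one component $A_x$ for each $x\in K$. We root $A_x$ at $x$ and call these trees the \emph{pieces of $T$ along $K$}. If $f$ is an embedding of $T$ with $f^{-1}[K]=K$, in particular if $f[K]=K$, then
\begin{equation}\label{eq:pieces}
f[A_x]\subseteq A_{f(x)}\qquad\text{for all } x\in K,
\end{equation}
because a path meeting $K$ only in $x$ is sent to a path meeting $K$ only in $f(x)$. Conversely, embeddings can be assembled from an embedding of $K$ and rooted embeddings between the corresponding pieces.

The following replacement argument is used in \cite{bonato-tardif,tyomkyn} for branches, and in \cite[Lemma 9.1]{lps} when every embedding maps $K$ onto $K$.

\begin{lemma}\label{lem:replace}
If a subtree $K$ is preserved by all embeddings of $T$, then $|\twin(A_x)|\leq|\twin(T)|$ for each piece $A_x$ along $K$. The same holds for a rooted tree $T$ whose root is in $K$.
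\end{lemma}

\begin{proof}
For $B\equiv A_x$, form $T_B$ by replacing every piece equimorphic to $A_x$ with a copy of $B$. There are embeddings $T\to T_B$ and $T_B\to T$ that are the identity on $K$, so $T_B\equiv T$.

Let $\varphi:T_B\to T_{B'}$ be an isomorphism. The composite $T\to T_B\to T_{B'}\to T$ preserves $K$, so $\varphi$ preserves $K$. So does $\varphi^{-1}$, by symmetry. Hence $\varphi$ maps the copy of $B$ at $x$ onto a piece of $T_{B'}$. That piece is equimorphic to $A_x$, so it is a copy of $B'$, and $B\simeq B'$.
\end{proof}

In the next proof, the idea of absorbing branches along infinite orbits goes back to Bonato and Tardif \cite{bonato-tardif}.

\begin{theorem}[Tyomkyn \cite{tyomkyn}]\label{thm:rooted}
If $A$ is a rooted tree and $\twin(A)$ is finite, then $|\twin(A)|=1$.
\end{theorem}

\begin{proof}
Let $f:A\to B$ and $g:B\to A$ be rooted embeddings. We claim that $A$ and $B$ have equally many branches in each equimorphy class $c$.

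Otherwise, by symmetry, we may suppose that $A$ has $\kappa$ branches in $c$ and $B$ has fewer. Let $h$ be the injection induced by $g\circ f$ on the branches of $A$; thus $X\leq h(X)$ for each branch $X$. Let $U$ be the set of branches $X$ in $c$ with $X<h(X)$. Every other branch in $c$ is sent by $f$ into a branch in $c$, so there are fewer than $\kappa$ of those. Hence $|U|\cdot\aleph_0=\max(\kappa,\aleph_0)$.

The branches $h^n(X)$, for $X\in U$ and $n\geq1$, are not in $c$. They are pairwise distinct, since $h$ is injective and none of them is in $U$. Let $A^-$ be $A$ with all branches in $c$ deleted. Sending each $h^n(X)$ into $h^{2n}(X)$, and fixing the other branches, embeds $A^-$ into itself. This frees $\max(\kappa,\aleph_0)$ branches, each of which can receive any member of $c$. So adding at most $\max(\kappa,\aleph_0)$ branches from $c$ to $A^-$ yields a twin of $A^-$. These twins include $A$ and, for each $n\in\N$, a tree with exactly $n$ branches in $c$. Thus $\twin(A)$ is infinite, a contradiction.

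By the claim, there is a bijection matching each branch of $A$ with an equimorphic branch of $B$. Each branch of $A$ has finitely many twins, by Lemma \ref{lem:replace} applied to the subtree formed by the root and its neighbours. We may therefore apply the claim again to each matched pair, and so on. This defines an isomorphism of $A$ onto $B$, one level at a time.
\end{proof}

\section{Ends and periods}

An \emph{end} of $T$ is a class of rays, two rays being equivalent if they have a common tail. Embeddings send ends to ends, and any two distinct ends are joined by a unique two-way infinite path.

Fix an end $e$. Each vertex $x$ starts exactly one ray of $e$. The next vertex on this ray is the \emph{parent} of $x$, and the other neighbours of $x$ are its \emph{children}. We write $T(\to x)$ for the tree formed by $x$ and its descendants, rooted at $x$. A subtree that contains a ray of $e$ is closed under taking parents.

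Choose a \emph{valuation} $v:T\to\Z$, that is, a map that increases by $1$ from each vertex to its parent. An embedding $f$ that preserves $e$ commutes with taking parents. So $v(f(x))-v(x)$ is equal at adjacent vertices, and hence is a constant $d$, the \emph{period} of $f$. Every ray of $e$ shares a tail with its image, so it has a tail $x_0x_1\dots$ such that
\begin{equation}\label{eq:period}
f(x_i)=x_{i+d}\qquad\text{whenever } i\geq0 \text{ and } i+d\geq0.
\end{equation}
In particular, $f$ preserves $e$ forward if and only if $d\geq0$.

\section{Scattered trees}

\subsection{Derivatives}\label{sub:derivatives}
The \emph{derivative} $T'$ of a tree $T$ is the union of the paths $[x,y]$, where $x$ and $y$ are vertices, possibly equal, of degree at least $3$ in $T$. It is empty if $T$ is a path, and is a subtree otherwise. Put $\emptyset'=\emptyset$ and
\[
T^{(0)}=T,\qquad T^{(\alpha+1)}=(T^{(\alpha)})',\qquad
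T^{(\lambda)}=\bigcap_{\alpha<\lambda}T^{(\alpha)}\quad\text{for limit }\lambda.
\]
Each $T^{(\alpha)}$ is empty or a subtree.

\begin{lemma}\label{lem:derivative}
\begin{enumerate}
\item If $f:S\to T$ is an embedding, then $f[S^{(\alpha)}]\subseteq T^{(\alpha)}$ for all $\alpha$.
\item If $T$ is scattered, then some $T^{(\alpha)}$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
Embeddings do not decrease degrees and send paths to paths. So $f[S']\subseteq T'$, and (1) follows by induction.

If no $T^{(\alpha)}$ is empty, the sequence stabilizes at a tree $S$ with $S'=S$. Every edge of $S$ then has a vertex of degree at least $3$ in $S$ on each side. Root $S$ at such a vertex. At least two edges lead away from the root at any vertex of degree at least $3$, and beyond each we can choose another such vertex. Repeating this choice produces a subdivided binary tree. This proves (2).
\end{proof}

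\subsection{Proof of Theorem \ref{thm:fixed}}\label{sub:fixed}
Let $\lambda$ be the least ordinal with $T^{(\lambda)}=\emptyset$.

\smallskip\noindent
\textbf{Case 1:} $\lambda=\alpha+1$. Then $T^{(\alpha)}$ is a path, which we call the \emph{core} of $T$. By Lemma \ref{lem:derivative}, all embeddings preserve it. If it is finite, they preserve its middle vertex or edge. If it is infinite, they preserve the set of its ends.

\smallskip\noindent
\textbf{Case 2:} $\lambda$ is a limit ordinal. Fix a vertex $r$, and for $\alpha<\lambda$ let $p_\alpha$ be the vertex of $T^{(\alpha)}$ nearest to $r$. If $\alpha\leq\beta<\lambda$, the path $[r,p_\beta]$ enters $T^{(\alpha)}$ at $p_\alpha$ and stays there. So the paths $[r,p_\alpha]$ increase with $\alpha$. No vertex lies in all the $T^{(\alpha)}$, so the union of these paths is a ray. Its end $e$ has a ray in every $T^{(\alpha)}$ with $\alpha<\lambda$. No other end has this property, since the path joining two such ends would lie in $T^{(\lambda)}$. By Lemma \ref{lem:derivative}, the image of $e$ under any embedding has the property, and therefore equals $e$. We call $e$ the \emph{limit end} of $T$.\qed

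\subsection{Proof of Theorem \ref{thm:structure}}\label{sub:structure}
We need the following lemma. It says that, as long as an end survives the pruning, the survival of a vertex depends only on the tree of its descendants.

\begin{lemma}\label{lem:local}
Let $S$ and $T$ be trees, each with a chosen end, and suppose that $T^{(\alpha)}$ contains a ray of the chosen end of $T$. If $x\in S^{(\alpha)}$ and $S(\to x)\leq T(\to y)$, then $y\in T^{(\alpha)}$.
\end{lemma}

\begin{proof}
Let $g:S(\to x)\to T(\to y)$ be a rooted embedding. We show by induction on $\beta\leq\alpha$ that $g$ maps $S(\to x)\cap S^{(\beta)}$ into $T^{(\beta)}$. Only the successor step needs an argument. Note that all these $T^{(\beta)}$ are closed under taking parents.

Let $\beta<\alpha$ and $z\in S(\to x)\cap S^{(\beta+1)}$. Then $z$ is on a path whose endpoints have degree at least $3$ in $S^{(\beta)}$. One endpoint $w$ lies in $S(\to z)$, and it has two children in $S^{(\beta)}$. By induction, $T^{(\beta)}$ contains $g(w)$ and two of its children. It also contains the parent of $g(w)$. Hence $g(w)\in T^{(\beta+1)}$, and taking parents gives $g(z)\in T^{(\beta+1)}$.
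\end{proof}

A core is a path preserved by all embeddings, so the next lemma completes the proof of Theorem \ref{thm:structure}.

\begin{lemma}\label{lem:limit}
A limit end is preserved forward by all embeddings and is non-regular.
\end{lemma}

\begin{proof}
Keep the notation of Case 2. Suppose that an embedding $f$ has period $d<0$, and take a ray as in \eqref{eq:period}. Each $T^{(\alpha)}$ with $\alpha<\lambda$ contains $x_{k|d|}$ for large $k$, and so contains $f^k(x_{k|d|})=x_0$. This contradicts $T^{(\lambda)}=\emptyset$.

Now let $R=x_0x_1\dots$ be any ray of $e$, with pieces $A_0,A_1,\dots$. Suppose that each piece is equimorphic to one of $A_0,\dots,A_m$. Choose $\alpha<\lambda$ with $x_m\notin T^{(\alpha)}$. Being closed under taking parents, $T^{(\alpha)}$ misses $A_0,\dots,A_m$. Any vertex $x\notin R$ lies in some $A_i$, and a rooted embedding $g:A_i\to A_k$ with $k\leq m$ shows that $T(\to x)\leq T(\to g(x))$. Since $g(x)\notin T^{(\alpha)}$, Lemma \ref{lem:local} gives $x\notin T^{(\alpha)}$. Thus $T^{(\alpha)}\subseteq R$ and $T^{(\alpha+1)}=\emptyset$, although $\alpha+1<\lambda$.
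\end{proof}

\section{The conjectures of Bonato--Tardif and Tyomkyn for scattered trees}\label{sec:twins}

\begin{proposition}\label{prop:key}
Let $T$ be a scattered tree, other than a ray, with $\twin(T)$ finite. For each embedding $f$ of $T$ there is a path $P$ with $f[P]=P$ such that every piece $A_x$ along $P$ has finitely many twins and satisfies $A_x\equiv A_{f(x)}$.
\end{proposition}

Fix such $T$ and $f$. We prove the proposition first when $T$ has a core, and then when it has a limit end.

\subsection{A path preserved}
Let $C=T^{(\alpha)}$ be the core of $T$. If $f^2$ is the identity on $C$, then $P=C$ is as required, by \eqref{eq:pieces} and Lemma \ref{lem:replace}.

Otherwise $C$ is infinite and $f$ shifts it by some $d>0$ towards one of its ends $e$. As in Halin \cite{halin73}, we extend $C$ backwards as far as possible: let $P=\bigcup_{n\in\N}f^{-n}[C]$. This is an increasing union of paths, hence a path, and $f^{-1}[P]=P$. Write $P=(x_i)_{i\in I}$, where $I=\N$ or $I=\Z$, so that $f(x_i)=x_{i+d}$. By \eqref{eq:pieces}, the pieces along $P$ satisfy
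\[
A_i\leq A_{i+d}\qquad\text{for all } i\in I.
\]

\smallskip\noindent
\textbf{Case 1:} $I=\Z$ and $A_i\equiv A_{i+d}$ for all $i$. Then the shift of $P$ by $-d$ also extends to an embedding of $T$. This embedding preserves $C$, so $P=C$. By Lemma \ref{lem:replace}, $P$ is as required.

\smallskip\noindent
\textbf{Case 2:} $I=\N$, or $I=\Z$ and $A_{j-d}<A_j$ for some $j$. We rule this out by constructing infinitely many twins. As in \cite[Section 9]{lps} and \cite{abdi-parabolic}, they are obtained by shrinking finitely many pieces.

If $I=\Z$, put $B=A_{j-d}$. If $I=\N$, let $B$ be a single vertex and choose $j$ such that $A_j$ has more than one vertex; this is possible because $T$ is not a ray. In both situations,
\begin{equation}\label{eq:B}
B<A_j,\qquad\text{and}\qquad A_{j-kd}\leq B\ \text{ for all large $k$ with } j-kd\in I,
\end{equation}
the second condition being vacuous if $I=\N$. Adding a positive multiple of $d$ to $j$ preserves \eqref{eq:B}, so we may assume that $x_j$ is an inner vertex of $C$.

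For $n\geq1$, let $S_n\subseteq T$ be obtained by shrinking each of
\[
A_{j+d},\ A_{j+3d},\ \dots,\ A_{j+(2n-1)d}
\]
to a copy of $B$ with the same root. Shift $P$ by a large multiple of $d$. By \eqref{eq:B}, each shrunken piece then has to receive either nothing or a piece that embeds into $B$. So this shift extends to an embedding $g:T\to S_n$, and $S_n\equiv T$.

Next, $S_n^{(\alpha)}=C$. Indeed, Lemma \ref{lem:derivative} gives $g[C]\subseteq S_n^{(\alpha)}\subseteq C$, so $S_n^{(\alpha)}$ contains a ray of $e$. For $x_i\in C$ with $i\leq j$ we have $T(\to x_i)=S_n(\to x_i)$, so $x_i\in S_n^{(\alpha)}$ by Lemma \ref{lem:local}. Taking parents gives the rest of $C$.

It follows that every isomorphism $S_n\to S_m$ maps $C$ onto $C$. Call an inner vertex $x_i$ of $C$ a \emph{descent} of $S_n$ if the piece of $S_n$ at $x_i$ does not embed into its piece at $x_{i+d}$. (At these vertices, the pieces along $C$ and along $P$ coincide.) The tree $S_n$ has exactly $n$ descents, namely $x_j,x_{j+2d},\dots,x_{j+(2n-2)d}$. So an isomorphism $S_n\to S_m$ that keeps the direction of $C$ forces $n=m$. The composite of two isomorphisms that reverse the direction keeps it, so no three of the $S_n$ are isomorphic. Hence $\twin(T)$ is infinite, a contradiction.

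\subsection{A non-regular end preserved}
Let $e$ be the limit end of $T$, with valuation $v$. By Lemma \ref{lem:limit}, $e$ is non-regular and all embeddings have non-negative period. Let $d$ be the period of $f$. Take a ray $P=x_0x_1\dots$ as in \eqref{eq:period}, with pieces $A_0,A_1,\dots$.

\smallskip\noindent
\textbf{Case 1:} $d=0$. Then $f$ fixes $P$ pointwise, and we only have to show that each $A_i$ has finitely many twins. The set $\{y:v(y)\geq v(x_i)\}$ is a subtree preserved by all embeddings, and its piece at $x_i$ is $T(\to x_i)$. By Lemma \ref{lem:replace}, $T(\to x_i)$ has finitely many twins.

Now $A_0=T(\to x_0)$, while for $i\geq1$ the tree $T(\to x_i)$ is $A_i$ with one more branch. Adding this branch to non-isomorphic twins of $A_i$ gives non-isomorphic twins of $T(\to x_i)$: count the branches of each isomorphism type, and use that $\kappa+1=\mu+1$ implies $\kappa=\mu$ for cardinals. So $\twin(A_i)$ is finite.

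\smallskip\noindent
\textbf{Case 2:} $d>0$. We rule this out by finding $2^{\aleph_0}$ twins, using the construction of \cite[Section 9]{lps}. The set $J=\{i\geq1:A_i\not\equiv A_{i+d}\}$ is infinite, because $e$ is non-regular. For $i\geq1$, the map $f$ sends the two edges of $P$ at $x_i$ to those at $x_{i+d}$, so $f[T]\cap A_{i+d}=f[A_i]$. For $X\subseteq J$, form $S_X$ by shrinking $A_{i+d}$ to $f[A_i]$ for every $i\in X$. Then $f[T]\subseteq S_X\subseteq T$, so $S_X\equiv T$.

Let $\sigma_X$ be the sequence of equimorphy classes of the pieces of $S_X$ along $P$. Distinct sets $X$ give distinct sequences, all with terms among the countably many classes of the $A_i$. If $\varphi:S_X\to S_Y$ is an isomorphism, then $\varphi\circ f$ is an embedding of $T$ and preserves $e$. So $\varphi$ maps a tail of $P$ onto a tail of $P$, and some tail of $\sigma_X$ is a tail of $\sigma_Y$. For a given $X$ this leaves only countably many $Y$. Hence the $S_X$ have $2^{\aleph_0}$ isomorphism types, a contradiction.

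\smallskip
This proves Proposition \ref{prop:key}.\qed

\subsection{Proof of Theorem \ref{thm:alternative}}
Every twin of a ray is a ray. So assume that $T$ is not a ray and that $\twin(T)$ is finite. We must show that all twins of $T$ are isomorphic to $T$ and, if $T$ is locally finite, that all its embeddings are surjective.

(1) Let $S$ be a twin of $T$. We may assume that $f[T]\subseteq S\subseteq T$ for some embedding $f$ of $T$. Take $P$ from Proposition \ref{prop:key}. Then $P=f[P]\subseteq S$, and the pieces of $S$ along $P$ are the trees $B_x=A_x\cap S$. By \eqref{eq:pieces},
\[
A_x\leq B_{f(x)}\leq A_{f(x)}\equiv A_x\qquad\text{for all } x\in P.
\]
Thus $B_y\equiv A_y$ for all $y\in P$. As $\twin(A_y)$ is finite, Theorem \ref{thm:rooted} gives $B_y\simeq A_y$. These isomorphisms combine to give $S\simeq T$.

(2) Let $T$ be locally finite, let $f$ be an embedding of $T$, and take $P$ from Proposition \ref{prop:key}. The equimorphic pieces $A_x$ and $A_{f(x)}$ have the same finite number of vertices at each distance from the root. So the inclusion \eqref{eq:pieces} is an equality. Since $f[P]=P$, the embedding $f$ is surjective.\qed

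\end{document}
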